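\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\diffid}{\mathrm{Diff}_{Id}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of the Fenchel--Nielsen theorem\\ for the Hirsch foliation}
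\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez and Lessa showed that a length function and a twist function on the
circle are global coordinates on the Teichmüller space of the Hirsch foliation.
They deduced that the hyperbolic metrics form a trivial principal bundle over
this space, with contractible structure group. We give a short proof of all
three results. To each hyperbolic metric we attach a canonical isometry from a
model metric, and we follow this isometry along a contraction of the space of
metrics. No geometric flow and no extension of isotopies is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

For a closed surface of genus at least two, Earle and Eells \cite{EE} split the
space of conformal structures as the product of Teichmüller space with the
identity component of the diffeomorphism group, and concluded that this group
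is contractible. Alvarez and Lessa \cite{AL} obtained the same picture for the
Hirsch foliation $(M,\F)$, whose leaves are surfaces of infinite type inside a
closed $3$-manifold. The purpose of this paper is to give a simpler proof of
their three theorems. We write $H(M,\F)$ for the space of hyperbolic metrics on
the foliation, $\diffid(M,\F)$ for the identity component of its group of
leafwise diffeomorphisms, and $T(M,\F)$ for the quotient.

\begin{maintheorem}\label{thmA}
The lengths and twists of the meridians define a homeomorphism from $T(M,\F)$
onto $C(S^1,\R_+^*\times\R)$.
\end{maintheorem}

\begin{maintheorem}\label{thmB}
The projection $H(M,\F)\to T(M,\F)$ is a trivial principal bundle with group
$\diffid(M,\F)$.
\end{maintheorem}

\begin{maintheorem}\label{thmC}
The group $\diffid(M,\F)$ is contractible.
\end{maintheorem}

The foliation comes from \cite{Hirsch}, and Teichmüller spaces of laminations
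were introduced by Sullivan \cite{Sullivan}. Deroin \cite{Deroin} proved that
these spaces have infinite dimension when some leaf is simply connected, and
Alvarez and Smith \cite{AS1} extended this to every compact hyperbolic
lamination other than a finite union of closed surfaces. The only earlier proof
of Theorem~\ref{thmA} that we know is the one in \cite{AL}.

That proof moves a given metric to a model by a sequence of isotopies. The
meridians are made geodesic using the curve shortening flow \cite{Grayson}, its
continuous dependence on the data, and a foliated isotopy extension lemma. The
metric is then normalized near the meridians in four stages, one of which uses
Schwartz's flow on circle diffeomorphisms \cite{Schwartz}. Finally it is
deformed inside each pair of pants by means of Earle--Schatz theory \cite{ES}.
A further argument shows that distinct models are inequivalent.

We construct none of these isotopies. For a metric $g$, each pair of pants of
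the foliation is homotopic in its leaf to a unique locally isometric immersion
of a pair of pants with geodesic boundary. These immersions define the lengths
and twists of $g$. They also fit together into a map $\phi_g:M\to M$ that is a
leafwise local isometry from a model metric to $g$. The map $\phi_g$ depends
continuously on $g$ and is the identity when $g$ is a model. Now $H(M,\F)$ is
contractible, by Candel's uniformization theorem. A path from a model to $g$
therefore gives a homotopy from the identity to $\phi_g$. A covering map
homotopic to the identity is bijective, so this homotopy is automatically an
isotopy. In particular we never have to check that the geodesic pairs of pants
are embedded, or disjoint, or that they fill the leaves.

Several ingredients are taken from \cite{AL}: the coordinates, the idea of
building models from a symmetric family of metrics that are standard near the
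boundary of a pair of pants, and the use of Candel's theorem to contract
$H(M,\F)$. There the contraction comes last and serves only for
Theorem~\ref{thmC}; here it comes first. Obtaining an isotopy by applying a
canonical construction along a path of structures is a familiar device for
surfaces, see \cite{EE,EM}. We obtain the symmetric family from Ehresmann's
parallel transport \cite{Ehresmann}. No result of \cite{AL} is assumed. Beyond
textbook facts on surfaces, we use only Candel's theorem and the classical fact
that three traces determine an irreducible pair of matrices.

Section~\ref{secprelim} fixes notation and states these two results.
Sections~\ref{secpants} and~\ref{secmodels} construct the models, and
Section~\ref{secstraight} constructs $\phi_g$. The three theorems are deduced
together in Section~\ref{secproduct}.

\section{Preliminaries}\label{secprelim}

\subsection{The Hirsch foliation}

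\paragraph{Construction.}
Fix $k\in\Z$ and define $f:S^1\times\C\to S^1\times\C$ by
\[
f(e^{it},z)=\Bigl(e^{2it},\ \tfrac12e^{it}+\tfrac14e^{ikt}z\Bigr).
\]
The manifold $M$ is obtained from
$(S^1\times\overline\D)\setminus f(S^1\times\D)$ by gluing the outer boundary
torus to the inner one, with $f$ as transition map. The slices
$\{e^{it}\}\times\C$ induce the foliation $\F$ and orient its leaves. The case
$k=0$ is the one treated in detail in \cite{AL}, and the other values give the
twisted models listed there. The value of $k$ will play no role.

\paragraph{Pants and meridians.}
Let $P=\{z:|z|\le1,\ |z\pm\frac12|\ge\frac14\}$ and $R(z)=-z$. The boundary
circles of $P$ are the images of $S^1$ under
\[
b_0(w)=w,\qquad b_\pm(w)=\pm\bigl(\tfrac12+\tfrac w4\bigr).
\]
For $t\in\R$ let $\iota_t:P\to M$ send $z$ to the class of
$(e^{it},e^{it/2}z)$, and put $\beta_t(w)=b_+(e^{i(k-1/2)t}w)$. Then $M$ is the
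quotient of $\R\times P$ by the relations
\begin{equation}\label{gluing}
\iota_{t+2\pi}=\iota_t\circ R\ \text{ on }P,\qquad
\iota_t=\iota_{2t}\circ\beta_t\ \text{ on }S^1,
\end{equation}
and $\beta_t$ is the transition map near $S^1$. The circles $C_t=\iota_t(S^1)$
are the \emph{meridians}. The map $\iota_t$ takes the boundary circles labelled
$0,+,-$ to $C_t$, $C_{t/2}$, $C_{t/2+\pi}$. Since a leaf consists of pairs of
pants glued along their boundaries, van Kampen's theorem shows that no meridian
is null-homotopic in its leaf.

\subsection{Hyperbolic metrics and Teichmüller space}

\paragraph{Definitions.}
A \emph{leafwise metric} on a lamination is a smooth Riemannian metric on each
leaf, such that the coefficients in foliated charts and all their leafwise
derivatives are continuous. Let $H=H(M,\F)$ be the space of leafwise metrics of
curvature $-1$. Let $\Diff(M,\F)$ be the group of homeomorphisms of $M$ that map
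each leaf diffeomorphically to itself and have continuous leafwise derivatives
of all orders. Both carry the metrizable topology of uniform convergence,
together with all leafwise derivatives, on compact subsets of charts. The group
acts continuously on $H$ by pushforward. The path component of the identity is
$\diffid=\diffid(M,\F)$, and $T(M,\F)=H/\diffid$ has the quotient topology.

A leaf meets a chart in countably many plaques. Hence a homotopy in $M$ whose
image lies in one leaf is continuous for the manifold topology of that leaf.

\paragraph{Universal covers.}
Let $g\in H$. As $M$ is compact, the leaves are complete and all sufficiently
short leafwise loops lie in plaques. Hence every nontrivial deck transformation
of the universal cover of a leaf is a hyperbolic isometry. In particular $C_t$
is homotopic to a closed geodesic, whose length we call $\lambda_g(t)$.

Let $\Hyp$ be the upper half-plane. For a nonzero vector $v$ tangent to a leaf
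$L$, let $p_{g,v}:\Hyp\to(L,g)$ be the orientation preserving, locally isometric
covering that takes the positive horizontal direction at $i$ to the direction
of $v$. It is found by solving the geodesic equation. So, as a map into $M$, it
depends continuously on $(g,v)$ in the smooth topology on compact sets. It
follows that \emph{lifts depend continuously on parameters}: if $g$, $v$ and a
leafwise path issuing from the base point of $v$ vary continuously, then so
does the lift starting at $i$. To see this, cut the path into pieces lying in
small plaques, and apply the inverse function theorem with parameters to each
piece in turn.

\subsection{Two classical theorems}

\begin{theorem}[Candel {\cite[Section 4]{Candel}}; see also \cite{AS2}]
\label{candel}
Let $m$ be a leafwise metric on a compact metrizable space laminated by oriented
surfaces. Suppose that the universal cover of every leaf is conformally a disk.
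Then the complete metrics of curvature $-1$ conformal to $m$ on the individual
leaves together form a leafwise metric.
\end{theorem}

\begin{theorem}[Vogt, Fricke; see {\cite[Theorem A]{Goldman}}]\label{fricke}
If $X,Y\in SL_2(\C)$ have no common eigenvector, then every pair
$X',Y'\in SL_2(\C)$ such that $X',Y',X'Y'$ have the same traces as $X,Y,XY$ is
simultaneously conjugate to $X,Y$.
\end{theorem}

Candel's theorem is used only in the following lemma.

\begin{lemma}[Contraction]\label{contraction}
Given $g_\circ\in H$, there is a continuous map $(s,g)\mapsto c_s(g)$ from
$[0,1]\times H$ to $H$ with $c_0(g)=g_\circ$ and $c_1(g)=g$.
\end{lemma}

\begin{proof}
The metric $m=(1-s)g_\circ+sg$ is bi-Lipschitz to $g_\circ$. The universal cover
of each leaf, with the metric $m$, is therefore quasiconformally a disk, and
hence conformally a disk. Let $c_s(g)$ be the metric given by
Theorem~\ref{candel}. If $(s_n,g_n)\to(s_\infty,g_\infty)$, the corresponding
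metrics $m_n$ form a single leafwise metric on the compact lamination
$M\times(\N\cup\{\infty\})$. Theorem~\ref{candel} applied to this lamination
says that $c_{s_n}(g_n)\to c_{s_\infty}(g_\infty)$.
\end{proof}

\section{Hyperbolic metrics on the pair of pants}\label{secpants}

Let $\Lambda=(\R_+^*)^3$ and $\one=(1,1,1)$. For
$\ell=(\ell_0,\ell_+,\ell_-)\in\Lambda$ put $\bar\ell=(\ell_0,\ell_-,\ell_+)$.
For $l>0$, the formula
\[
\sigma_l=dr^2+\Bigl(\frac l{2\pi}\Bigr)^2\cosh^2(r)\,d\theta^2,
\qquad w=e^{r+i\theta},
\]
defines a rotation invariant hyperbolic metric on $\C^*$ in which $S^1$ is a
geodesic of length $l$. Every hyperbolic metric has this form in Fermi
coordinates along such a geodesic.

\begin{lemma}[A symmetric family]\label{family}
There are hyperbolic metrics $h_\ell$ on $P$, depending smoothly on
$\ell\in\Lambda$, such that:
\begin{enumerate}
\item $R^*h_\ell=h_{\bar\ell}$;
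\item for $j\in\{0,+,-\}$ one has $b_j^*h_\ell=\sigma_{\ell_j}$ on a one-sided
neighborhood of $S^1$, which can be chosen locally independent of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_\ell$ be the oriented hyperbolic pair of pants with boundary geodesics
$\partial_j$ of lengths $\ell_j$. It is the double, along three \emph{seams}, of
the right-angled hexagon whose other sides have lengths $\ell_j/2$
\cite[Sections 2.4 and 3.1]{Buser}. By the cosine rule for hexagons, we can draw
this hexagon in $\Hyp$ with vertices depending smoothly on $\ell$. The hexagon
and its reflections in the seams then give charts making
$Y=\bigsqcup_\ell Y_\ell$ a smooth manifold with boundary, and $Y\to\Lambda$ a
proper submersion. The unique orientation preserving isometries
$Y_\ell\to Y_{\bar\ell}$ that exchange the labels $+$ and $-$ form a smooth
involution $J$ of $Y$.

Fermi coordinates give an orientation preserving diffeomorphism $\kappa_\ell$
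from a neighborhood of $\partial P$ to a neighborhood of $\partial Y_\ell$, such
that $\kappa_\ell\circ b_j$ pulls the metric back to $\sigma_{\ell_j}$. The two
seams ending on $\partial_0$ cut it into equal halves. So we can normalize
$\kappa_\ell$ by requiring that the seam from $\partial_\pm$ to $\partial_0$ has
endpoints $\kappa_\ell(b_\pm(1))$ and $\kappa_\ell(\pm1)$. Then
\[
J\circ\kappa_\ell=\kappa_{\bar\ell}\circ R .
\]

\emph{Transport between fibers.} The maps $\kappa_\ell$ trivialize
$Y\to\Lambda$ near $\partial Y$, and so define a $J$-invariant connection there.
Using a partition of unity, choose a connection on all of $Y$ that agrees with
it near $\partial Y$, and average this connection with its image under $J$. The
fibers are compact and the connection is tangent to $\partial Y$. Parallel
transport along the segment from $\one$ to $\ell$ is therefore a diffeomorphism
$\Pi_\ell:Y_\one\to Y_\ell$. It is smooth in $\ell$ and satisfies
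\[
J\circ\Pi_\ell=\Pi_{\bar\ell}\circ J,\qquad
\Pi_\ell\circ\kappa_\one=\kappa_\ell\ \text{ near }\partial P,
\]
the second identity holding on a neighborhood locally independent of $\ell$.

\emph{One fiber.} We need a diffeomorphism $F:P\to Y_\one$ with
$F\circ R=J\circ F$ that equals $\kappa_\one$ near the inner circles, and
$\kappa_\one$ or $\kappa_\one\circ R$ near the outer one. On $Y_\one$ the
involution $J$ exchanges the two hexagons and fixes only the midpoint of the
seam from $\partial_+$ to $\partial_-$. Use the exponential map at this point to
define $\kappa_\one$ also on a small disk around $0$, preserving orientation and
conjugating $R$ to $J$. Remove a smaller concentric disk and its image, and
divide by $R$ and $J$. Both quotients are pairs of pants, and $\kappa_\one$
induces an orientation preserving diffeomorphism between collars of their
boundaries. After shrinking the collars, it extends to a diffeomorphism of the
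quotients. This extension lifts to the double covers, because the covers
correspond over the boundary circles and these generate the first homology.
Over each collar the lift is $\kappa_\one$ or $\kappa_\one\circ R$, so it
extends across the removed disk. One of the two lifts is the required $F$.

Now let $h_\ell$ be the pullback of the metric of $Y_\ell$ by $\Pi_\ell\circ F$.
Property~1 follows from
$\Pi_\ell\circ F\circ R=J\circ\Pi_{\bar\ell}\circ F$. Property~2 follows from
the choice of $\kappa_\ell$ and the rotation invariance of $\sigma_{\ell_0}$.
\end{proof}

\section{Model metrics on the foliation}\label{secmodels}

Let $\CC=C(S^1,\R_+^*\times\R)$, with the uniform topology. We regard its
elements as pairs $(\lambda,\tau)$ of $2\pi$-periodic functions on $\R$, and set
\[
\ell_\lambda(t)=\bigl(\lambda(t),\lambda(t/2),\lambda(t/2+\pi)\bigr).
\]
Fix a smooth function $\chi$ equal to $0$ on $[0,0.8]$ and to $1$ on $[0.9,1]$.
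For $a\in\R$, the diffeomorphism $W_a(z)=e^{ia\chi(|z|)}z$ of $P$ commutes with
$R$. It is a rotation near the outer circle and the identity near the inner
ones.

\begin{lemma}\label{models}
There is a continuous map $(\lambda,\tau)\mapsto g_{\lambda,\tau}$ from $\CC$ to
$H$ such that
\[
\iota_t^*g_{\lambda,\tau}=W_{\tau(t)}^*\,h_{\ell_\lambda(t)}
\qquad\text{for all }t\in\R .
\]
\end{lemma}

\begin{proof}
We have $\ell_\lambda(t+2\pi)=\overline{\ell_\lambda(t)}$. By Property~1 of
Lemma~\ref{family}, the formula respects the first relation in \eqref{gluing}.
By Property~2, the metric $W_{\tau(t)}^*h_{\ell_\lambda(t)}$ equals
$\sigma_{\lambda(t)}$ just inside $S^1$, while
$\beta_t^*W_{\tau(2t)}^*h_{\ell_\lambda(2t)}$ equals $\sigma_{\lambda(t)}$ just
outside $S^1$. The metrics therefore glue smoothly across $C_t$. Continuity in
$t$ and in $(\lambda,\tau)$ holds because $W_a^*h_\ell$ is smooth in $(a,\ell)$.
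\end{proof}

From now on $g_\circ$ is the model with $\lambda=1$ and $\tau=0$, so that
$\iota_t^*g_\circ=h_\one$ for all $t$. We use it in Lemma~\ref{contraction},
which shows in particular that $H$ is connected.

\section{Comparing a hyperbolic metric with a model}\label{secstraight}

\subsection{Straightening the pants}

Let $g\in H$ and $t\in\R$, and let $L$ be the leaf containing $\iota_t(P)$. A
\emph{straightening} of $\iota_t$ is a homotopy in $L$ from $\iota_t$ to a smooth
map $u:P\to L$ such that $u^*g=h_\ell$ for some $\ell$. The map $u$ takes the
boundary circles to closed geodesics, so necessarily
$\ell=\ell_{\lambda_g}(t)$. We do not require $u$ to be injective. Tildes will
denote universal covers.

\begin{lemma}[Straightening]\label{straight}
\begin{enumerate}
\item Straightenings exist. When one of them is lifted to a homotopy of maps
$\widetilde P\to\widetilde L$, the final map depends only on $g$ and on the
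initial lift of $\iota_t$. In particular all straightenings end at the same map
$u_{g,t}$.
\item The map $u_{g,t}$ preserves orientation. The number $\lambda_g(t)$, the
map $u_{g,t}$ (in the smooth topology) and a suitable choice of straightening
all depend continuously on $(g,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_{g,v}$, where $v=d\iota_t(\partial_x)$ is taken at $0\in P$. Let
$D_{g,t}:\widetilde P\to\Hyp$ be the lift of $\iota_t$ through $p$ that sends a
fixed point above $0$ to $i$. It is the developing map of $\iota_t^*g$, and is
equivariant under a representation $\rho_{g,t}:\pi_1(P)\to PSL_2(\R)$. Both
depend continuously on $(g,t)$. Let $D_\ell$ and $\rho_\ell$ be the developing
map and holonomy of $h_\ell$, normalized in the same way. They depend smoothly
on $\ell$, and $\rho_{g_\circ,t}=\rho_\one$.

Choose generators $\alpha_\pm$ of $\pi_1(P)$ representing the inner circles,
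such that $\alpha_0=\alpha_+\alpha_-$ represents the outer one. Put
$\ell=\ell_{\lambda_g}(t)$. Both $\rho_{g,t}(\alpha_j)$ and $\rho_\ell(\alpha_j)$
are hyperbolic with translation length $\ell_j$. In particular $\lambda_g(t)$ is
continuous in $(g,t)$. For each of the two representations, lift the images of
$\alpha_\pm$ to matrices in $SL_2(\R)$ of positive trace. These traces are
$2\cosh(\ell_\pm/2)$, and the trace of the product is $2\cosh(\ell_0/2)$ up to
sign. The two signs are continuous functions on the connected space $H\times\R$
and agree at $g_\circ$, so they always agree.

The axes of $\rho_\ell(\alpha_\pm)$ are distinct boundary lines of the convex
set $D_\ell(\widetilde P)$. They are at positive distance, so they have four
distinct endpoints. Theorem~\ref{fricke} now gives a Möbius transformation $A$
with
\[
\rho_{g,t}=A\,\rho_\ell\,A^{-1}.
\]
It takes the four attracting and repelling fixed points of
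$\rho_\ell(\alpha_\pm)$ to those of $\rho_{g,t}(\alpha_\pm)$. Hence $A$ is
unique, preserves $\R\cup\{\infty\}$, and depends continuously on $(g,t)$. It is
the identity when $g=g_\circ$, so by connectedness it always lies in
$PSL_2(\R)$.

The maps $D_{g,t}$ and $A\circ D_\ell$ are both $\rho_{g,t}$-equivariant, and so
is the geodesic homotopy between them. Composing this homotopy with $p$ gives a
straightening with all the properties in item~2.

Finally, lift any straightening to a homotopy starting at $D_{g,t}$. The final
map is a $\rho_{g,t}$-equivariant local isometry from $(\widetilde P,h_\ell)$ to
$\Hyp$. It equals $B\circ D_\ell$ for an isometry $B$ of $\Hyp$ conjugating
$\rho_\ell$ to $\rho_{g,t}$. Then $B$ agrees with $A$ at the four fixed points,
so $B=A$. Any other lift differs from this one by a deck transformation.
\end{proof}

\subsection{The twist function}

\paragraph{Definition.}
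Let $\mu:\R\to\widetilde L$ be a lift of the curve
\[
x\mapsto\iota_t(e^{ix})=\iota_{2t}(\beta_t(e^{ix})).
\]
Straightenings of $\iota_t$ and of $\iota_{2t}$ lift to homotopies from $\mu$ to
two curves $\gamma$ and $\gamma'$, respectively. By Lemma~\ref{straight} these
curves do not depend on the straightenings. Both are geodesics of constant
nonzero speed, and $\gamma(x)$ and $\gamma'(x)$ stay at bounded distance from
$\mu(x)$ because the circle is compact. So there is a unique real number
$\tau_g(t)$ with
\[
\gamma'(x)=\gamma(x+\tau_g(t))\qquad\text{for all }x\in\R .
\]
It does not depend on the lift $\mu$. Projecting to $L$ gives
\begin{equation}\label{match}
u_{g,t}(e^{i\tau_g(t)}w)=u_{g,2t}(\beta_t(w))\qquad\text{for }w\in S^1 .
\end{equation}

\paragraph{Periodicity and continuity.}
Since $R^*h_\ell=h_{\bar\ell}$, precomposing a straightening of $\iota_t$ with
$R$ gives one of $\iota_{t+2\pi}$. Thus
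\begin{equation}\label{period}
u_{g,t+2\pi}=u_{g,t}\circ R .
\end{equation}
Also $\iota_{2t+4\pi}=\iota_{2t}$ and $\beta_{t+2\pi}=\beta_t\circ R$. Replacing
$t$ by $t+2\pi$ therefore shifts the parameter of each of $\mu,\gamma,\gamma'$
by $\pi$, and leaves $\tau_g(t)$ unchanged.

Take the straightenings of Lemma~\ref{straight}(2), and identify $\widetilde L$
with $\Hyp$ by $p_{g,v}$, where $v$ is the velocity of $\iota_t(e^{ix})$ at
$x=0$. Lifts depend continuously on parameters, so $\gamma$, $\gamma'$ and hence
$\tau_g(t)$ are continuous in $(g,t)$. As the circle is compact,
$g\mapsto(\lambda_g,\tau_g)$ is a continuous map from $H$ to $\CC$.

\subsection{The canonical isometry}

\begin{proposition}\label{canonical}
The formula
\[
\phi_g\circ\iota_t=u_{g,t}\circ W_{\tau_g(t)}
\]
defines a continuous map $g\mapsto\phi_g$ from $H$ to $\diffid$, and
$(\phi_g)_*\,g_{\lambda_g,\tau_g}=g$. Moreover:
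\begin{enumerate}
\item if $g=g_{\lambda,\tau}$, then $(\lambda_g,\tau_g)=(\lambda,\tau)$ and
$\phi_g=\Id$;
\item if $\psi\in\Diff(M,\F)$ is homotopic to the identity on each leaf, then
$(\lambda_{\psi_*g},\tau_{\psi_*g})=(\lambda_g,\tau_g)$ and
$\phi_{\psi_*g}=\psi\circ\phi_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{period} and \eqref{match}, the formula respects both relations in
\eqref{gluing}. So it defines a continuous map $\phi_g:M\to M$ taking each leaf
into itself. On each pair of pants, $\phi_g$ is an orientation preserving local
isometry from $g_{\lambda_g,\tau_g}$ to $g$. Near a point of a meridian, read
$\phi_g$ in oriented isometric charts. On the two sides it is given by two
elements of $PSL_2(\R)$ that agree along an arc, and so are equal. Thus $\phi_g$
is a smooth local isometry on each whole leaf. By the formula, $\phi_g(y)$ and
its leafwise derivatives are continuous in $(g,y)\in H\times M$.

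\emph{Item 1.} For $g=g_{\lambda,\tau}$ we have $\lambda_g=\lambda$, and
$s\mapsto\iota_t\circ W_{-s\tau(t)}$ is a straightening of $\iota_t$. These
straightenings do not move the inner circles. Hence $\gamma'=\mu$ and
$\gamma(x)=\mu(x-\tau(t))$, which gives $\tau_g=\tau$. Since
$u_{g,t}=\iota_t\circ W_{-\tau(t)}$, we get $\phi_g=\Id$.

\emph{The map $\phi_g$ belongs to $\diffid$.} On a leaf $L$, the map $\phi_g$ is
a local isometry between complete metrics, hence a covering $L\to L$. By
Lemma~\ref{contraction} and item~1, $s\mapsto\phi_{c_s(g)}$ is a homotopy in $L$
from the identity to $\phi_g$. So the covering is surjective on fundamental
groups and has one sheet. Thus $\phi_g$ is a continuous bijection of the compact
space $M$ and a diffeomorphism on each leaf, that is, $\phi_g\in\Diff(M,\F)$.
This holds for every $g$. Therefore $s\mapsto\phi_{c_s(g)}$ is a path in
$\Diff(M,\F)$ from $\Id$ to $\phi_g$.

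\emph{Item 2.} Let $\psi_s$ be a homotopy in $L$ from the identity to $\psi|_L$,
and let $\widetilde\psi_s$ be its lift starting at the identity. A straightening
of $\iota_t$ for $g$, followed by $s\mapsto\psi_s\circ u_{g,t}$, is a
straightening for $\psi_*g$. Hence $\lambda_{\psi_*g}=\lambda_g$ and
$u_{\psi_*g,t}=\psi\circ u_{g,t}$. The same applies to $\iota_{2t}$, so $\gamma$
and $\gamma'$ are replaced by $\widetilde\psi_1\circ\gamma$ and
$\widetilde\psi_1\circ\gamma'$. Thus $\tau_{\psi_*g}=\tau_g$, and the formula
for $\phi_{\psi_*g}$ follows.
\end{proof}

\section{Product structure and contractibility}\label{secproduct}

\begin{proof}[Proof of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}]
Consider the continuous maps
\begin{align*}
\CC\times\diffid&\longrightarrow H,
&\bigl((\lambda,\tau),\psi\bigr)&\longmapsto\psi_*g_{\lambda,\tau},\\
H&\longrightarrow\CC\times\diffid,
&g&\longmapsto\bigl((\lambda_g,\tau_g),\phi_g\bigr).
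\end{align*}
By Proposition~\ref{canonical} they are inverse to each other, and they identify
the action of $\diffid$ on $H$ with left multiplication on the second factor.
Passing to the quotient, $g\mapsto(\lambda_g,\tau_g)$ induces a homeomorphism
$T(M,\F)\to\CC$. This is Theorem~\ref{thmA}. The equivariant product
decomposition is Theorem~\ref{thmB}. Finally, the map
\[
(s,\psi)\longmapsto\phi_{c_s(\psi_*g_\circ)}
\]
is continuous from $[0,1]\times\diffid$ to $\diffid$. It equals $\Id$ at $s=0$
and $\psi$ at $s=1$, which proves Theorem~\ref{thmC}.
\end{proof}

\begin{remark}
Suppose that $\psi\in\Diff(M,\F)$ is homotopic to the identity on each leaf
separately, with no transverse continuity of the homotopies. Then
Proposition~\ref{canonical} gives $\psi=\phi_{\psi_*g_\circ}\in\diffid$. So
$T(M,\F)$ is the same whether equivalence of metrics is defined by leafwise
homotopies or by leafwise isotopies, whatever regularity in time is required of
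the latter.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
S.~Alvarez and P.~Lessa, The Teichmüller space of the Hirsch foliation,
\emph{Ann. Inst. Fourier} \textbf{68} (2018), 1--51; arXiv:1507.01531. Our
description of the proof follows the arXiv text.

\bibitem{AS1}
S.~Alvarez and G.~Smith, Earthquakes and graftings of hyperbolic surface
laminations, arXiv:1907.12126.

\bibitem{AS2}
S.~Alvarez and G.~Smith, Prescription de courbure des feuilles des laminations:
retour sur un théorème de Candel, \emph{Ann. Inst. Fourier} \textbf{71} (2021),
2549--2593.

\bibitem{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in
Mathematics 106, Birkhäuser, 1992.

\bibitem{Candel}
A.~Candel, Uniformization of surface laminations, \emph{Ann. Sci. École Norm.
Sup. (4)} \textbf{26} (1993), 489--516.

\bibitem{Deroin}
B.~Deroin, Nonrigidity of hyperbolic surfaces laminations, \emph{Proc. Amer.
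Math. Soc.} \textbf{135} (2007), 873--881.

\bibitem{EE}
C.~J. Earle and J.~Eells, A fibre bundle description of Teichmüller theory,
\emph{J. Differential Geom.} \textbf{3} (1969), 19--43.

\bibitem{EM}
C.~J. Earle and C.~McMullen, Quasiconformal isotopies, in \emph{Holomorphic
functions and moduli I}, MSRI Publ. 10, Springer, 1988, 143--154.

\bibitem{ES}
C.~J. Earle and A.~Schatz, Teichmüller theory for surfaces with boundary,
\emph{J. Differential Geom.} \textbf{4} (1970), 169--185.

\bibitem{Ehresmann}
C.~Ehresmann, Les connexions infinitésimales dans un espace fibré
différentiable, in \emph{Colloque de topologie (Bruxelles, 1950)}, 1951, 29--55.

\bibitem{Goldman}
W.~M. Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic
surfaces, in \emph{Handbook of Teichmüller theory II}, Eur. Math. Soc., 2009;
arXiv:0901.1404.

\bibitem{Grayson}
M.~Grayson, Shortening embedded curves, \emph{Ann. of Math.} \textbf{129}
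(1989), 71--111.

\bibitem{Hirsch}
M.~W. Hirsch, A stable analytic foliation with only exceptional minimal sets, in
\emph{Dynamical systems, Warwick 1974}, Lecture Notes in Math. 468, Springer,
1975, 9--10.

\bibitem{Schwartz}
R.~Schwartz, A projectively natural flow for circle diffeomorphisms,
\emph{Invent. Math.} \textbf{110} (1992), 627--647.

\bibitem{Sullivan}
D.~Sullivan, Linking the universalities of Milnor--Thurston, Feigenbaum and
Ahlfors--Bers, in \emph{Topological methods in modern mathematics}, Publish or
Perish, 1993, 543--564.

\end{thebibliography}
\end{document}
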